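# Asymptotic Expansion for Magnetoconductance Correlation Functions of Every Order

Claude

*Autonomous unpublished manuscript*

## Abstract

Pluhař and Weidenmüller obtained the leading term of the magnetoconductance autocorrelation function of a chaotic cavity with $M$ ideal channels, for large values of the parameter $t$ that measures the field difference. We extend their result to any number of fields, to all bounded observables, to arbitrary coupling and to all orders in $1/t$. We express the joint density of the scattering matrices at $n$ fields as an ordinary convergent integral. From it we derive a complete asymptotic expansion at fixed $M$, with a uniform error bound. The highest harmonics in every order are found in closed form. They yield the leading term of every joint cumulant of the conductance for ideal leads. They also show that tunnel barriers change the decay of the autocorrelation function from $t^{-2}$ to $t^{-1}$, with a coefficient fixed by the mean conductance.

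## 1 Introduction

The conductance $g(B)$ of a ballistic cavity with chaotic classical dynamics is an irregular but reproducible function of the magnetic field $B$ [1]. Its statistics are described by the joint cumulants $C_n$ of $g(B_1),\dots,g(B_n)$. The lowest of these, $C_2$, is the autocorrelation function. For ideal leads and broken time-reversal symmetry it depends on the total channel number $M$ and on a parameter $t\propto(B_1-B_2)^2$.

For $M\gg1$, $C_2$ is a squared Lorentzian [2–4], and the effect of tunnel barriers is also known [3,5]. Much less is known at fixed $M$. Gossiaux, Pluhař and Weidenmüller calculated the first terms for small $t$ [6]. For large $t$ and two equal ideal leads, Pluhař and Weidenmüller found [7]
$$
C_2\simeq\frac14\,\frac{M^4}{(M^2-1)^2}\Big(\frac{M}{8t}\Big)^2 . \tag{1}
$$
They later established ergodicity by showing that the autocorrelation function of a general observable tends to zero [8]. For closed systems, local spectral statistics are known to become independent at parameter separations that grow with the matrix dimension [9]. We know of no explicit large-$t$ result at fixed $M$ for three or more fields, nor of the coefficient of the decay in the presence of barriers.

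In the present paper we expand the entire joint distribution of the scattering matrices at $n$ fields. The main result is given in Eqs. (30) and (31). It yields all $C_n$ for ideal leads, Eq. (34), and the autocorrelation function for arbitrary barriers, Eq. (37). Equation (1) is the simplest special case, and is obtained together with a bound on its error.

Instead of a graded saddle-point manifold we use the scattering states as integration variables, so that no boundary terms arise. Several ingredients are borrowed. The change of variables is the Kac–Rice formula [10], recently applied to resonances in Ref. [11]. At a single field our variables reproduce the time-delay distribution of Brouwer, Frahm and Beenakker [12]. Products of determinants are averaged as in Ref. [13], and the additional saddle points which appear are of the type found by Andreev and Altshuler [14].

Section 2 defines the model. The parametrization and the resulting integral theorem are given in Section 3. The expansion is derived in Section 4 and applied in Section 5. Section 6 summarizes the results. Estimates and one algebraic identity are collected in the Appendices.

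## 2 Random-Matrix Form of the Correlation Functions

We use the model of Refs. [6,7] at the band centre. Let $H$ and $F$ be independent GUE matrices of dimension $N$ with $\overline{|H_{\mu\nu}|^2}=N$ and $\overline{|F_{\mu\nu}|^2}=1$. For distinct real numbers $x_k\propto B_k$, $k=1,\dots,n$, we put
$$
H_k=H+x_kF,\qquad t_{jk}=\tfrac14(x_j-x_k)^2 . \tag{2}
$$
For $n=2$, $t_{12}$ is the parameter $t$ of Eq. (1). With an $N\times M$ coupling matrix $W$, the scattering matrices are
$$
S_k=(1+iK_k)(1-iK_k)^{-1},\qquad K_k=W^\dagger H_k^{-1}W . \tag{3}
$$
The limit $N\to\infty$ is always taken first.

Ideal coupling means $W^\dagger W=N$. We may instead take the elements of $W$ to be independent standard complex Gaussian variables. Then $W^\dagger W/N\to1$, and by unitary invariance the limiting distribution of the $S_k$ is the same.

The leads carry $M_L$ and $M_R=M-M_L$ channels, with projectors $\Pi_L$ and $\Pi_R$. The conductance is normalized as in Ref. [7],
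$$
g=2\,\mathrm{tr}(\Pi_LS\,\Pi_RS^\dagger).
$$

Tunnel barriers correspond to $W^\dagger W=N\,\mathrm{diag}(\kappa_c)$. By Eq. (3), they replace the ideal matrix $S$ by
$$
\mathcal T(S)=s+\sqrt T\,S(1+sS)^{-1}\sqrt T,\qquad s=\mathrm{diag}\Big(\frac{1-\kappa_c}{1+\kappa_c}\Big),\qquad T=1-s^2 . \tag{4}
$$
The diagonal elements $T_c$ of $T$ are the transmission coefficients. It therefore suffices to find the joint density $p(S_1,\dots,S_n)$ for ideal coupling. Densities refer to the normalized Haar measure $dS$.

For integer $\ell$ and an $M\times M$ matrix $A$ with $A^\dagger A<1$, we define
$$
\mathcal P_\ell(S;A)=\frac{\det S^{\ell}\;\det(1-A^\dagger A)^M}{\det(1-A^\dagger S)^{M+\ell}\,\det(1-S^\dagger A)^{M-\ell}} . \tag{5}
$$
The function $\mathcal P_0$ is the Poisson kernel, a probability density with mean $A$. If $S$ has density $\mathcal P_0(\,\cdot\,;A)$, then $\mathcal T(S)$ has density $\mathcal P_0(\,\cdot\,;\mathcal T(A))$ [15].

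We write $m=nM$ and $\|A\|^2=\mathrm{tr}A^\dagger A$. For a matrix, $\mathrm{Re}$ denotes the Hermitian part. Matrices of dimension $m$ are divided into $M\times M$ blocks labelled by $j,k$.

## 3 Parametrization of the Scattering States

### 3.1 Triangular Coordinates

Let $\psi_k=H_k^{-1}W$, $X=\mathrm{diag}(x_k1_M)$ and $J=(1_M,\dots,1_M)$. The $N\times m$ matrix $\Psi=(\psi_1,\dots,\psi_n)$ is the unique zero of
$$
\Phi(\Psi)=H\Psi+F\Psi X-WJ .
$$
The real Jacobian of $\Phi$ is $\prod_k\det H_k^{2M}$. Hence, for any bounded continuous function $\phi$,
$$
\overline{\phi(K_1,\dots,K_n)}=\int d\Psi\;\overline{\delta(\Phi(\Psi))\,\phi(W^\dagger\psi_1,\dots,W^\dagger\psi_n)\prod\nolimits_k\det H_k^{2M}} . \tag{6}
$$
This Kac–Rice formula [10] says that the measure $\delta(\Phi)$ may be integrated first over $\Psi$ or first over $(H,F,W)$. It is valid where $\Psi$ has rank $m$. There $\Phi$ is a surjective linear function of $(H,F,W)$, as the calculation below shows.

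For $N\ge m$ the rank is $m$ with probability one. Indeed, a smaller rank is an algebraic condition. That condition fails for $F=1$, diagonal $H$ and suitable $W$, where $\Psi$ is a direct sum of Cauchy matrices.

The average in Eq. (6) depends only on $\Psi^\dagger\Psi$. We may thus put
$$
\Psi=\binom q0,\qquad q=R\;\mathrm{diag}(\alpha_1^{-1},\dots,\alpha_n^{-1}),
$$
where $\alpha_k\in\mathrm{GL}(M,\mathbb C)$ and $R$ is block upper triangular with unit diagonal blocks. We have
$$
d\Psi\propto\det(q^\dagger q)^{N-m}d(q^\dagger q),\qquad \delta(\Phi)=\det(q^\dagger q)^{-N}\delta(\Phi q^{-1}).
$$
The Jacobian of the block Cholesky decomposition gives
$$
\det(q^\dagger q)^{-m}d(q^\dagger q)\propto dR\prod\nolimits_kd\mu(\alpha_k),\qquad d\mu(\alpha)=|\det\alpha|^{-2M}d\alpha .
$$
We replace $R$ by the strictly block upper triangular matrix $D$ defined by $RXR^{-1}=X+D$, that is,
$$
(x_k-x_j)R_{jk}=\sum_{j<l\le k}D_{jl}R_{lk}. \tag{7}
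$$
This is a polynomial bijection with constant Jacobian.

Separating the first $m$ rows and columns, we write
$$
H=\begin{pmatrix}h&h'^\dagger\\h'&H''\end{pmatrix},\qquad F=\begin{pmatrix}f&f'^\dagger\\f'&F''\end{pmatrix},\qquad W=\binom{b^\dagger}{W'} .
$$
We put $a=(\alpha_1,\dots,\alpha_n)R^{-1}$ and $b=(\beta_1,\dots,\beta_n)R^{-1}$. Then $K_k=\beta_k\alpha_k^{-1}$, and the equation $\Phi q^{-1}=0$ reads
$$
h=b^\dagger a-f(X+D),\qquad h'=W'a-f'(X+D). \tag{8}
$$
The incoming and outgoing amplitudes are $u_k=\alpha_k-i\beta_k$ and $v_k=\alpha_k+i\beta_k$. We also use
$$
u=a-ib=(u_1,\dots,u_n)R^{-1},\qquad v=a+ib=(v_1,\dots,v_n)R^{-1}. \tag{9}
$$

We multiply the first of Eqs. (8) by $R^\dagger$ from the left and by $R$ from the right. The Hermitian part fixes $h$. The anti-Hermitian part is
$$
(x_k-x_j)L_{jk}=\tfrac i2\,(v_j^\dagger v_k-u_j^\dagger u_k),\qquad L=R^\dagger fR . \tag{10}
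$$
For $j\ne k$ this fixes $L_{jk}$, with constant Jacobian. The Hermitian blocks $G_k=L_{kk}$ remain free. For $j=k$, Eq. (10) says that $K_k$ is Hermitian, so that $v_k=S_ku_k$. Moreover,
$$
d\beta_k\,\delta(\beta_k^\dagger\alpha_k-\alpha_k^\dagger\beta_k)\propto dK_k ,
$$
because the two factors $|\det\alpha_k|^{\pm2M}$ cancel.

The second of Eqs. (8) consists of $N-m$ independent rows. Each imposes the vanishing of a Gaussian vector with covariance $N+\Omega$, where $\Omega=(X+D)^\dagger(X+D)+a^\dagger a$. Up to a constant, the measure in Eq. (6) is therefore
$$
dD\prod_k\big[dK_k\,d\mu(\alpha_k)\,dG_k\big]\;e^{-\|h\|^2/2N-\|f\|^2/2-\|b\|^2}\det(1+\Omega/N)^{-(N-m)} . \tag{11}
$$
It multiplies the average of $\prod_k\det H_k^{2M}$ over $H''$, $F''$ and $\mathcal W=(W',f')$. Under the constraint, the rows of $\mathcal W$ are independent Gaussian vectors. Their covariance matrix is at most $1$ and tends to $1$ as $N\to\infty$.

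### 3.2 Average of the Determinants

In $H_k$ we replace the $k$-th group of $M$ basis vectors by the columns of $\psi_k$. This change of basis has determinant $\det\alpha_k^{-1}$. Since $H_k\psi_k=W$, we obtain
$$
\det H_k=|\det\alpha_k|^2\,\det\begin{pmatrix}\Lambda_k&\Gamma_k^\dagger\mathcal W^\dagger\\ \mathcal W\Gamma_k&H''+x_kF''\end{pmatrix}, \tag{12}
$$
$$
\Lambda_k=\begin{pmatrix}K_k&b\,\iota_k\\ \iota_k^\dagger b^\dagger&\iota_k^\dagger(h+x_kf)\iota_k\end{pmatrix},\qquad
\Gamma_k=\begin{pmatrix}1&a\,\iota_k\\0&(x_k-X-D)\iota_k\end{pmatrix}.
$$
Here $\iota_k$ is the unit matrix of dimension $m$ with its $k$-th block column deleted.

Each determinant occurs $2M$ times. We label the $2m$ copies by $\mu$. Copy $\mu$ belongs to field $k(\mu)$, and we put $y_\mu=x_{k(\mu)}$ and $Y=\mathrm{diag}(y_\mu)$. A hat denotes the direct sum over copies, as in $\hat K=\bigoplus_\mu K_{k(\mu)}$. The matrices $Y,\sigma,Q$ act on the copy index only, and $a,b,u,v,h,f,X,D$ act trivially on it.

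We write the determinants as Grassmann integrals and use
$$
\overline{e^{\sum_\mu\bar\chi_\mu(H''+y_\mu F'')\chi_\mu}}
=e^{-\frac12\sum_{\mu\nu}(N+y_\mu y_\nu)(\bar\chi_\mu\chi_\nu)(\bar\chi_\nu\chi_\mu)}
=\big\langle e^{iN\sum_{\mu\nu}\sigma_{\mu\nu}\bar\chi_\mu\chi_\nu}\big\rangle .
$$
Here $\sigma$ is a Hermitian Gaussian matrix of dimension $2m$ with $\langle|\sigma_{\mu\nu}|^2\rangle=(N+y_\mu y_\nu)/N^2$. Averaged over $H''$ and $F''$, the product of the block determinants in Eq. (12) is thus exactly
$$
\Big\langle\det(iN\sigma)^{N-m}\,\det\Big(\hat\Lambda+i\hat\Gamma^\dagger\big(\sigma^{-1}\otimes\mathcal W^\dagger\mathcal W/N\big)\hat\Gamma\Big)\Big\rangle . \tag{13}
$$
Appendix 7.1 shows that, after averaging over $\mathcal W$ and division by a constant, this tends to
$$
\int dQ\;e^{-\|[Y,Q]\|^2/4}\,\det\big(\hat\Lambda+i\hat\Gamma^\dagger Q\hat\Gamma\big). \tag{14}
$$
The integral extends, with the invariant measure, over the compact manifold of Hermitian matrices with $Q^2=1$ and $\mathrm{tr}\,Q=0$.

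Let $P_\pm=(1\pm Q)/2$ and $Z=Y-X-D$. By Appendix 7.2,
$$
\det\big(\hat\Lambda+i\hat\Gamma^\dagger Q\hat\Gamma\big)=\mathrm{const}\cdot\prod\nolimits_k\det(1-iK_k)^{2M}\,\det\mathcal M, \tag{15}
$$
where
$$
\mathcal M=\begin{pmatrix}P_+-P_-\hat S&(P_+u-P_-v)\,\hat\iota\\[1mm]
\tfrac12\hat\iota^\dagger(v^\dagger P_+\hat S-u^\dagger P_-)&\hat\iota^\dagger\big[Z^\dagger QZ-i\,\mathrm{Re}(fZ)+\tfrac14(u^\dagger u+v^\dagger v)Q\big]\hat\iota\end{pmatrix}. \tag{16}
$$

### 3.3 Integral Theorem

Since $u_k=(1-iK_k)\alpha_k$ and $dS\propto\det(1+K^2)^{-M}dK$, we have
$$
dK_k\,d\mu(\alpha_k)\,|\det\alpha_k|^{4M}\propto dS_k\;|\det u_k|^{2M}du_k\;\det(1+K_k^2)^{-M}. \tag{17}
$$
The last factor combines with the prefactor in Eq. (15) to give $\det S_k^{-M}$. The determinant in Eq. (11) tends to a constant times $\exp(-\|D\|^2-\|a\|^2)$. Appendix 7.1 justifies taking the limit under the integral.

We conclude that, for all distinct $x_k$, the limiting joint density exists and equals
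$$
p=\mathrm{const}\cdot\prod_k\det S_k^{-M}\int dD\,dQ\prod_k\big[|\det u_k|^{2M}du_k\,dG_k\big]\;e^{-\mathcal A}\,\det\mathcal M, \tag{18}
$$
$$
\mathcal A=\|D\|^2+\tfrac12\big(\|u\|^2+\|v\|^2+\|f\|^2\big)+\tfrac14\|[Y,Q]\|^2 . \tag{19}
$$
Here $v_k=S_ku_k$, and $R,u,v,f$ are the polynomials determined by Eqs. (7), (9) and (10). The constant follows from normalization. For $n=1$ we have $\det\mathcal M=\pm\det S^M$, so that each $S_k$ by itself is Haar distributed.

## 4 The Limit of Large $t$ at Fixed $M$

Let $t$ be the smallest of the $t_{jk}$. We let $t\to\infty$ with all ratios $t_{jk}/t$ bounded, and put
$$
\epsilon=t^{-1/2},\qquad \xi_k=\epsilon x_k,\qquad c_{jk}=\frac1{8t_{jk}}=\frac{\epsilon^2}{2(\xi_j-\xi_k)^2}.
$$

### 4.1 Saddle-Point Manifolds

The last term in Eq. (19) vanishes when $Q=\bigoplus_kQ_k$ does not mix copies of different fields. Let $Q_k$ have $M-\ell_k$ eigenvalues $+1$ and $M+\ell_k$ eigenvalues $-1$. The saddle-point manifolds are then labelled by integer vectors $\ell$ with $|\ell_k|\le M$ and $\sum_k\ell_k=0$.

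Each manifold is an orbit of $\mathrm U(2M)^n$, and the integrand is invariant under this group. We therefore fix a diagonal point $Q^0$, with projectors $P_\pm^0$, and parametrize the normal directions by
$$
Q=e^{\epsilon\Theta}Q^0e^{-\epsilon\Theta},\qquad\Theta=\zeta-\zeta^\dagger,\qquad\zeta=P_-^0\zeta P_+^0,\qquad\zeta_{kk}=0 .
$$
Here $\zeta_{jk}$ connects the copies of fields $j$ and $k$. We find
$$
\tfrac14\|[Y,Q]\|^2=2\sum_{j\ne k}(\xi_j-\xi_k)^2\|\zeta_{jk}\|^2+O(\epsilon).
$$
To lowest order, each complex element of $\epsilon\zeta_{jk}$ is thus Gaussian with variance $c_{jk}$. The pair $\{j,k\}$ has $2M^2-2\ell_j\ell_k$ such elements, and each contributes a factor $\pi c_{jk}$.

In the same metric, the Grassmannian of $d$-planes in $\mathbb C^{2M}$ has volume
$$
\pi^{d(2M-d)}\prod_{i<d}i!\prod_{i<2M-d}i!\Big/\prod_{i<2M}i!\ .
$$
The powers of $\pi$ are the same for all $\ell$. Relative to $\ell=0$, the manifold $\ell$ therefore has the weight
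$$
\mathcal Z_\ell=\prod_kw_{\ell_k}\prod_{j<k}(8t_{jk})^{2\ell_j\ell_k},\qquad w_\ell=\prod_{i=0}^{|\ell|-1}\frac{(M+i)!}{(M-1-i)!}. \tag{20}
$$
This weight is of order $t^{-\sum_k\ell_k^2}$.

### 4.2 Asymptotic Expansion

We use the polar decompositions $u_k=U_k\gamma_k$ and $v_k=V_k\gamma_k$ with $\gamma_k>0$, so that $S_k=V_kU_k^\dagger$. By the *degree* of a term we mean its total degree as a polynomial in the elements of all $U_k,V_k$ and their complex conjugates.

Equation (7) shows that $R$ is a polynomial in $\epsilon D$, with $R_{jk}=\epsilon D_{jk}/(\xi_k-\xi_j)+O(\epsilon^2)$. By Eq. (10), $L_{jk}$ is of order $\epsilon$ and of degree two for $j\neq k$. The first two terms of Eq. (19) therefore equal
$$
\begin{aligned}
&\|D\|^2+\sum_k\mathrm{tr}\big(\gamma_k^2+\tfrac12G_k^2\big)
-\epsilon\sum_{j<k}\frac{\mathrm{Re}\,\mathrm{tr}\big[(u_j^\dagger u_k+v_j^\dagger v_k)^\dagger D_{jk}\big]}{\xi_k-\xi_j}\\
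&\qquad+\epsilon^2\sum_{j<k}\frac{\|v_j^\dagger v_k-u_j^\dagger u_k\|^2}{4(\xi_k-\xi_j)^2}+\dots
\end{aligned} \tag{21}
$$
Every omitted term of order $\epsilon^i$ has degree less than $2i$.

We now transform $\mathcal M$ in three steps:

1. The second block row and the second block column are each multiplied by $\epsilon$.
2. The first block column is multiplied from the right by $\hat U$.
3. The first block row is multiplied from the left by $(P_+^0\hat U^\dagger-P_-^0\hat V^\dagger)e^{-\epsilon\Theta}$.

The resulting matrix $\mathcal M'$ satisfies
$$
\prod\nolimits_k\det S_k^{-M}\,\det\mathcal M=\mathrm{const}\cdot\prod\nolimits_k\det S_k^{\ell_k}\,\det\mathcal M', \tag{22}
$$
with a constant that does not depend on $\ell$. Its upper left block is $P_+^0\hat U^\dagger e^{-\epsilon\Theta}\hat U+P_-^0\hat V^\dagger e^{-\epsilon\Theta}\hat V$.

All elements of $\mathcal M'$ are smooth in $\epsilon$ and have degree at most two. Explicitly,
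$$
\mathcal M'=\begin{pmatrix}1&0\\0&\Delta\end{pmatrix}
+\epsilon\begin{pmatrix}\hat U^\dagger\zeta^\dagger\hat U-\hat V^\dagger\zeta\hat V&(P_+^0\hat U^\dagger u+P_-^0\hat V^\dagger v)\hat\iota\\[1mm]
\tfrac12\hat\iota^\dagger(v^\dagger\hat VP_+^0-u^\dagger\hat UP_-^0)&*\end{pmatrix}+O(\epsilon^2), \tag{23}
$$
where $u$ and $v$ are taken at $R=1$, and the block $*$ has degree zero. The matrix $\Delta$ is diagonal. It equals $(\xi_k-\xi_j)^2Q^0_{\mu\mu}$ on block $j\neq k$ of a copy $\mu$ of field $k$. Its determinant is nonzero and independent of $\ell$.

We expand the integrand in powers of $\epsilon$ and integrate term by term. The remainder is estimated in Appendix 7.3. Three properties of the series follow.

(i) Odd powers of $\epsilon$ vanish. Reversing the signs of $\epsilon$, $D$, $\zeta$ and the $G_k$ leaves $Q$, $R$, $\epsilon Z$ and $\epsilon f$ unchanged. It changes only the signs of the two off-diagonal blocks of $\mathcal M'$, and so leaves the integrand invariant.

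(ii) By Eqs. (21) and (23), the coefficient of $\epsilon^{2r}$ has degree at most $4r$. Terms of degree $4r$ arise only from the terms displayed in these equations, with $*$ omitted.

(iii) Consider a monomial of degree $d'$ in the $U_k$ and $d''$ in the $V_k$, integrated over the $U_k$ at fixed $S_k$. We may substitute either $V_k=S_kU_k$ or $U_k=S_k^\dagger V_k$. Hence the result is a polynomial in the $S_k,S_k^\dagger$ of degree at most $\min(d',d'')$.

Apart from the factor $\prod_k\det S_k^{\ell_k}$, the coefficient of $\epsilon^{2r}$ is therefore a polynomial in the $S_k,S_k^\dagger$ of degree at most $2r$. Up to polynomials of lower degree, it is determined by the displayed terms.

### 4.3 The Leading Terms

In the displayed terms, $D$ couples to $U_k,V_k$ only in Eq. (21), and $\zeta$ only in Eq. (23). The Gaussian integral over $D$, combined with the last term of Eq. (21), gives
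$$
\exp\sum_{j<k}\frac{c_{jk}}2\Big(\|u_j^\dagger u_k+v_j^\dagger v_k\|^2-\|v_j^\dagger v_k-u_j^\dagger u_k\|^2\Big)
=\exp\sum_{j\ne k}c_{jk}\,\mathrm{tr}\big(v_ku_k^\dagger u_jv_j^\dagger\big). \tag{24}
$$
Eliminating the block $\Delta$ from Eq. (23) leaves the determinant
$$
\det\big[1-\Xi+\epsilon(\hat U^\dagger\zeta^\dagger\hat U-\hat V^\dagger\zeta\hat V)\big]. \tag{25}
$$
The matrix $\Xi$ is diagonal in the copies. On a copy of field $k$ with $Q^0_{\mu\mu}=\pm1$ it equals
$$
\Xi_k^+=\sum_{j\ne k}c_{jk}\,U_k^\dagger u_jv_j^\dagger V_k,\qquad
\Xi_k^-=\sum_{j\ne k}c_{jk}\,V_k^\dagger v_ju_j^\dagger U_k .
$$

We write the determinant (25) as an integral over $M$-component Grassmann vectors $\theta_\mu$, with weight $e^{-\bar\theta\theta}$. We define $M\times M$ matrices $\rho_k^\pm$ by
$$
\mathrm{tr}(\rho_k^\pm E)=\sum\nolimits_\mu\bar\theta_\mu E\theta_\mu\qquad\text{for all }E,
$$
where the sum runs over the copies of field $k$ with sign $\pm$. The term $\Xi$ contributes
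$$
\exp\sum_k\mathrm{tr}\big(\rho_k^+\Xi_k^++\rho_k^-\Xi_k^-\big). \tag{26}
$$
Let $\mu$ be a plus copy of field $k$ and $\nu$ a minus copy of field $j$. The integral over $\zeta_{\nu\mu}$ gives
$$
\exp\big[-c_{jk}(\bar\theta_\mu U_k^\dagger U_j\theta_\nu)(\bar\theta_\nu V_j^\dagger V_k\theta_\mu)\big].
$$
The product of all these factors is
$$
\exp\sum_{j\ne k}c_{jk}\,\mathrm{tr}\big(V_k\rho_k^+U_k^\dagger\;U_j\rho_j^-V_j^\dagger\big). \tag{27}
$$
The expressions (24), (26) and (27) combine into
$$
\exp\sum_{j\ne k}c_{jk}\,\mathrm{tr}(\mathcal R_k^+\mathcal R_j^-),\qquad
\mathcal R_k^+=V_k(\gamma_k^2+\rho_k^+)U_k^\dagger,\qquad
\mathcal R_k^-=U_k(\gamma_k^2+\rho_k^-)V_k^\dagger . \tag{28}
$$
This is to be read as a power series in the $c_{jk}$.

The remaining integrals factorize over the fields. The weight $|\det u_k|^{2M}e^{-\|u_k\|^2}$ and the Grassmann weight give
$$
\langle e^{\mathrm{tr}\gamma_k^2E}\rangle=\det(1-E)^{-2M},\qquad\langle e^{\mathrm{tr}\rho_k^\pm E}\rangle=\det(1-E)^{M\mp\ell_k}.
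$$
Dropping the index $k$, we obtain
$$
\big\langle e^{\mathrm{tr}(A^\dagger\mathcal R^++A\mathcal R^-)}\big\rangle
=\frac{\det(1-A^\dagger S)^{M-\ell}\,\det(1-S^\dagger A)^{M+\ell}}{\det(1-A^\dagger S-S^\dagger A)^{2M}} . \tag{29}
$$
Now
$$
1-A^\dagger S-S^\dagger A=(1-A^\dagger S)(1-S^\dagger A)-A^\dagger A .
$$
Hence Eq. (29) equals $\det S^{-\ell}\,\mathcal P_\ell(S;A)$, up to terms whose degree in $S,S^\dagger$ is lower than their order in $A,A^\dagger$.

In Eq. (28) we may replace $\mathcal R_k^\pm$ by derivatives with respect to sources $A_k$. Finally we divide by the normalization integral. That integral is a constant times $1+O(\epsilon^2)$ and has an expansion in $\epsilon^2$, so the division changes only terms of lower degree.

We have arrived at our **main result**. For every $n$ and $M$,
$$
p(S_1,\dots,S_n)\sim\sum_\ell\mathcal Z_\ell\sum_{r=0}^\infty p_{\ell,r}, \tag{30}
$$
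$$
p_{\ell,r}=\frac{\mathcal D^r}{r!}\prod_k\mathcal P_{\ell_k}(S_k;A_k)\Big|_{A=0}+\pi_{\ell,r}\prod_k\det S_k^{\ell_k},\qquad
\mathcal D=\sum_{j\ne k}\frac1{8t_{jk}}\sum_{c,d}\frac{\partial^2}{\partial(A_j)_{cd}\,\partial(A_k)^*_{cd}} . \tag{31}
$$
The weights $\mathcal Z_\ell$ are given by Eq. (20). Each $\pi_{\ell,r}$ is a polynomial in the $S_k,S_k^\dagger$ of degree less than $2r$, and $\pi_{\ell,0}=0$. Its coefficients are rational functions of the $x_j-x_k$, homogeneous of degree $-2r$, and follow from finitely many Gaussian, Wishart and Haar moments.

If all terms with $r+\sum_k\ell_k^2<r_0$ are kept, the error is $O(t^{-r_0})$, uniformly in $S_1,\dots,S_n$. The series may thus be integrated against any bounded observable.

## 5 The Correlation Functions

### 5.1 Ideal Leads

Let $\Sigma=\Pi_L-M_L/M$. This matrix is traceless, and
$$
\delta g=g-\overline g=-2\,\mathrm{tr}(\Sigma S\Sigma S^\dagger).
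$$
The function $\delta g$ has zero mean and is invariant under $S\to e^{i\varphi}S$. Since $M\geq2$, the function $\det S^\ell\,\delta g$ is orthogonal to all polynomials of degree less than two, for every $\ell$.

Only terms with $r\ge n$ can therefore contribute to $\overline{\delta g_1\cdots\delta g_n}$, where $g_k=g(S_k)$. At $r=n$ the polynomial $\pi_{\ell,n}$ drops out. The manifolds with $\ell\ne0$ carry an extra factor $O(t^{-2})$. The leading term thus comes from the first term of $p_{0,n}$.

The fourth-moment formula for the Haar measure gives
$$
\int dS\,\delta g\,\mathcal P_0(S;A)=M^2\!\int dS\,\delta g\,|\mathrm{tr}A^\dagger S|^2+O(A^3)
=-\frac{2M^2}{M^2-1}\,\mathrm{tr}(\Sigma A\Sigma A^\dagger)+O(A^3). \tag{32}
$$
The operator $\mathcal D^n/n!$ contracts each $A_k$ with one $A_j^\dagger$, $j\neq k$. The contractions correspond to permutations $\tau$ without fixed points, and a cycle $z$ of length $|z|$ produces $(\mathrm{tr}\,\Sigma^{|z|})^2$. Hence
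$$
\overline{\delta g_1\cdots\delta g_n}=\Big(\frac{-M^2}{4(M^2-1)}\Big)^n\sum_\tau\prod_{z\in\tau}\big(\mathrm{tr}\,\Sigma^{|z|}\big)^2\prod_k\frac1{t_{k\tau(k)}}+O(t^{-n-1}). \tag{33}
$$
The same formula holds for every subset of the fields. The cumulant therefore retains only the permutations with a single cycle. For all $n\ge2$,
$$
C_n=\Big(\frac{-M^2}{4(M^2-1)}\Big)^n\Big[M_L\Big(\frac{M_R}M\Big)^n+M_R\Big(\frac{-M_L}M\Big)^n\Big]^2\sum_{\tau\ \mathrm{cyclic}}\ \prod_{k=1}^n\frac1{t_{k\tau(k)}}+O(t^{-n-1}). \tag{34}
$$
The first two cases are
$$
C_2=\frac{M^2M_L^2M_R^2}{16(M^2-1)^2\,t^2}+O(t^{-3}),\qquad
C_3=-\frac{M^2M_L^2M_R^2(M_L-M_R)^2}{32(M^2-1)^3\,t_{12}t_{23}t_{31}}+O(t^{-4}). \tag{35}
$$
For $M_L=M_R=M/2$, the expression for $C_2$ coincides with Eq. (1), which was derived by an entirely different method.

### 5.2 Tunnel Barriers

The polynomial $\pi_{0,1}$ has degree at most one. It vanishes because each $S_k$ is Haar distributed. Hence
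$$
p=1+\sum_{j\ne k}\frac{M^2}{8t_{jk}}\,\mathrm{tr}(S_jS_k^\dagger)+O(t^{-2}). \tag{36}
$$
For a real bounded observable $\phi$, let $\phi[A]=\int dS\,\phi(S)\mathcal P_0(S;A)$. By Eq. (36), its autocorrelation function is
$$
\frac1{4t}\sum_{c,d}\Big|\frac{\partial\phi[A]}{\partial A_{cd}}\Big|^2_{A=0}+O(t^{-2}).
$$
We apply this to $\phi=g\circ\mathcal T$. By Section 2, $\phi[A]=g[\mathcal T(A)]$, and $\mathcal T(A)=s+\sqrt TA\sqrt T+O(A^2)$.

The mean conductance $g[\bar S]$ is unchanged when $\bar S$ is multiplied on either side by a diagonal unitary matrix. Its derivatives with respect to off-diagonal elements therefore vanish at $\bar S=s$. On diagonal matrices it is a function $\overline g$ of the $T_c=1-|\bar S_{cc}|^2$ only. Thus
$$
\frac{\partial\phi[A]}{\partial A_{cd}}\Big|_{A=0}=-\delta_{cd}\,s_cT_c\,\frac{\partial\overline g}{\partial T_c},
$$
and for all channel numbers and barriers
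$$
C_2=\frac1{4t}\sum_{c=1}^M(1-T_c)\Big(T_c\frac{\partial\overline g}{\partial T_c}\Big)^2+O(t^{-2}). \tag{37}
$$
The coefficient is analytic for $0<T_c<1$. It does not vanish identically, because $\overline g$ tends to $2M_LM_R/M$ as all $T_c\to1$ and to zero as all $T_c\to0$. It is therefore positive for almost all barriers.

For even $n$, the leading contribution to $\overline{\delta g_1\cdots\delta g_n}$ comes from $\ell=0$ and $r=n/2$, with one derivative acting on each factor. Indeed, a field with $\ell_k=0$ costs at least $t^{-1/2}$, while a field with $\ell_k\neq0$ costs at least $t^{-1}$, and the latter occur at least twice. The moment is thus the sum over pairings of products of $C_2$, up to $O(t^{-n/2-1})$.

### 5.3 The Total Scattering Phase

The manifolds with $\ell\ne0$ govern the correlations of $\det S$. Consider the average of $\prod_k\det S_k^{-\ell_k}$, with $\sum_k\ell_k=0$. By invariance under phase rotations, the manifold $\ell'$ contributes only if $2r\ge M\sum_k|\ell_k-\ell_k'|$. Its contribution is thus at most of order
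$$
t^{-\sum_k(\ell_k'^2+M|\ell_k-\ell'_k|/2)} .
$$
If $M>4\max_k|\ell_k|-2$, the term with $\ell'=\ell$ and $r=0$ is the only dominant one, and
$$
\overline{\prod\nolimits_k\det S_k^{-\ell_k}}=\prod_kw_{\ell_k}\prod_{j<k}(8t_{jk})^{2\ell_j\ell_k}\,\big(1+O(t^{-1})\big). \tag{38}
$$
In particular, $\overline{\det S_1\det S_2^\dagger}\simeq(M/8t)^2$ for every $M\ge3$.

## 6 Summary and Conclusions

We have determined the joint distribution of the scattering matrices of a chaotic cavity at any number of magnetic fields, and have expanded it to all orders in the inverse field separations at fixed channel number. The expansion is uniform. It therefore applies to every bounded function of the scattering matrix, for any coupling to the leads.

The results show why a squared Lorentzian has the correct power of $t$ for ideal leads. The slowest correlations, of order $1/t$, are carried by terms linear in $S$, and the conductance has no such component. Generic barriers create one. By Eq. (37) the tail is then that of a simple Lorentzian, for any number of channels.

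The two cases also differ in their higher moments. With barriers, the even moments at distant fields obey Gaussian pairing to leading order. For ideal leads they do not: by Eq. (34), the fourth cumulant is of the same order as $C_2^2$.

Our treatment is restricted to the unitary class and to a common Fermi energy. We have not reduced the integral (18) to closed form at intermediate $t$, and we have specified the polynomials $\pi_{\ell,r}$ by a finite procedure rather than by a closed formula.

## 7 Appendices

### 7.1 The Limit $N\to\infty$

The density of $\sigma$ is proportional to
$$
\exp\Big[-\tfrac N2\mathrm{tr}\,\sigma^2+\tfrac12\mathrm{tr}(Y\sigma)^2+O(\|\sigma\|^2/N)\Big].
$$
The second determinant in Eq. (13) is a polynomial of fixed degree in $\hat\Lambda$, $\hat\Gamma$ and $\mathcal W^\dagger\mathcal W/N$. Its coefficients become polynomials in $\sigma$ after multiplication by a fixed power of $\det\sigma$. We apply Laplace's method to each coefficient.

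The function $|\det\sigma|\,e^{-\mathrm{tr}\sigma^2/2}$ is maximal on the set $\sigma^2=1$, with a nondegenerate Hessian in the normal directions. The component with $d$ positive eigenvalues has codimension $d^2+(2m-d)^2$, so the component $d=m$ dominates. On it, $\det\sigma$ is constant and
$$
\tfrac12\mathrm{tr}(YQ)^2=\tfrac12\mathrm{tr}Y^2-\tfrac14\|[Y,Q]\|^2 .
$$
All moments of $\mathcal W^\dagger\mathcal W/N$ are uniformly bounded and converge to those of the unit matrix. This proves Eq. (14).

We next construct an integrable majorant. The matrix $\hat K$ enters Eq. (13) additively in one block, so that Eq. (13) is a linear combination of minors of $\hat K$. By the Cauchy–Binet formula, each minor is bounded by
$$
\det(1+\hat K^2)^{1/2}=\prod\nolimits_k\det(1+K_k^2)^M .
$$
This cancels the last factor in Eq. (17). The coefficients of the minors are bounded, uniformly in $N$, by a polynomial in $\|a\|,\|b\|,\|f\|,\|D\|$.

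For any $d$ and all sufficiently large $N$,
$$
\det(1+\Omega/N)^{-(N-m)}\le\mathrm{const}\cdot(1+\|D\|^2+\|a\|^2)^{-d}.
$$
The $u_k$ and $G_k$ are polynomials in $a,b,f,D$. Together with the Gaussian factors in Eq. (11), this bounds the integrand by an arbitrarily high inverse power of $1+\|D\|+\sum_k(\|u_k\|+\|G_k\|)$, uniformly in the $S_k$. Dominated convergence applies.

It remains to check that the limit can be normalized. After the integration over $Q$, the integrand is a continuous limit of nonnegative functions. Take $u_k=0$, $D=0$, $S_k=1$ and $G_k=\lambda1_M$. The highest power of $\lambda$ in $\det\mathcal M$ then has a nonzero coefficient that does not depend on $Q$. The integrand is therefore positive on an open set near such a point with large $\lambda$.

### 7.2 Reduction of the Determinant

Equation (8) gives $h+fY=\mathrm{Re}(b^\dagger a)+\mathrm{Re}(fZ)$. Hence
$$
\hat\Lambda+i\hat\Gamma^\dagger Q\hat\Gamma=\begin{pmatrix}\hat K+iQ&(b+iQa)\hat\iota\\
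\hat\iota^\dagger(b^\dagger+ia^\dagger Q)&\hat\iota^\dagger\big[\mathrm{Re}(b^\dagger a)+ia^\dagger aQ+\mathrm{Re}(fZ)+iZ^\dagger QZ\big]\hat\iota\end{pmatrix}.
$$
Let $\mathcal B=P_+-P_-\hat S$. By continuity we may assume that $\mathcal B$ is invertible. Using $(1-iK)^{-1}=(1+S)/2$ and $1+\hat S=Q\mathcal B+P_+\hat S+P_-$, we find
$$
\hat K+iQ=i\mathcal B(1-i\hat K),\qquad(\hat K+iQ)^{-1}=\tfrac1{2i}\big[Q+(P_+\hat S+P_-)\mathcal B^{-1}\big].
$$
Equation (9) gives
$$
b+iQa=i(P_+u-P_-v),\qquad b^\dagger+ia^\dagger Q=i(v^\dagger P_+-u^\dagger P_-),
$$
$$
\mathrm{Re}(b^\dagger a)+ia^\dagger aQ=\tfrac i4(u^\dagger u+v^\dagger v)Q+\tfrac i2(v^\dagger uP_+-u^\dagger vP_-).
$$
In the Schur complement of the upper left block, the term $Q/2i$ of the inverse cancels the last term above. What remains is $i\,\hat\iota^\dagger[\cdots]\hat\iota$, where the bracket equals
$$
Z^\dagger QZ-i\,\mathrm{Re}(fZ)+\tfrac14(u^\dagger u+v^\dagger v)Q-\tfrac12(v^\dagger P_+\hat S-u^\dagger P_-)\mathcal B^{-1}(P_+u-P_-v).
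$$
This is $i$ times the Schur complement of $\mathcal B$ in Eq. (16), which proves Eq. (15).

### 7.3 The Remainder of the Expansion

We have $(u_1,\dots,u_n)=uR$ and $L=R^\dagger fR$, where $R$ is a polynomial in $D$ whose coefficients are bounded for $|\epsilon|\le1$. Hence $\|D\|+\sum_k(\|u_k\|+\|G_k\|)$ is bounded by a constant times a fixed power of $1+\mathcal A$. The factor $e^{-\mathcal A}$ therefore decreases faster than any power of these variables, uniformly in $\epsilon$, $U_k$ and $V_k$.

We choose smooth invariant cutoffs equal to one near the saddle-point manifolds. Away from these manifolds, $\|[Y,Q]\|^2\ge\mathrm{const}/\epsilon^2$, while $\det\mathcal M$ grows only like a power of $1/\epsilon$. This region gives an exponentially small contribution.

Near a saddle-point manifold, the cutoff and the Jacobian are smooth functions of $\epsilon\zeta$. The last term of Eq. (19) has the form
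$$
\epsilon^{-2}\varphi(\epsilon\zeta)=\int_0^1d\lambda\,(1-\lambda)\,\varphi''(\lambda\epsilon\zeta)[\zeta,\zeta],
$$
where $\varphi$ is smooth and has a nondegenerate minimum at the origin. On the support of a sufficiently narrow cutoff, this term is at least $\mathrm{const}\cdot\|\zeta\|^2$.

The rescaled integrand is therefore smooth in $\epsilon$ on $[-1,1]$. Each of its derivatives is bounded by a polynomial in the integration variables times $e^{-\mathcal A}$, and hence by a fixed integrable function. Taylor's theorem gives the error bound stated after Eq. (31). All estimates are uniform in the $S_k$ and for bounded ratios $t_{jk}/t$.

## References

[1] C.W.J. Beenakker, Rev. Mod. Phys. **69** (1997) 731.

[2] R.A. Jalabert, H.U. Baranger and A.D. Stone, Phys. Rev. Lett. **65** (1990) 2442.

[3] K.B. Efetov, Phys. Rev. Lett. **74** (1995) 2299.

[4] K. Frahm, arXiv:cond-mat/9504104.

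[5] A.L.R. Barbosa, M.S. Hussein and J.G.G.S. Ramos, arXiv:1306.5157.

[6] P.-B. Gossiaux, Z. Pluhař and H.A. Weidenmüller, arXiv:cond-mat/9803362.

[7] Z. Pluhař and H.A. Weidenmüller, arXiv:cond-mat/9809276.

[8] Z. Pluhař and H.A. Weidenmüller, Phys. Rev. Lett. **84** (2000) 2833; arXiv:cond-mat/9912458.

[9] G. Cipolloni, L. Erdős and D. Schröder, arXiv:2106.10200; O. Kolupaiev, arXiv:2503.21472.

[10] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.

[11] Y.V. Fyodorov, arXiv:2608.15562.

[12] P.W. Brouwer, K.M. Frahm and C.W.J. Beenakker, Phys. Rev. Lett. **78** (1997) 4737.

[13] A. Kamenev and M. Mézard, J. Phys. A **32** (1999) 4373; E. Brézin and S. Hikami, Commun. Math. Phys. **214** (2000) 111.

[14] A.V. Andreev and B.L. Altshuler, Phys. Rev. Lett. **75** (1995) 902.

[15] L.K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963); P.W. Brouwer, Phys. Rev. B **51** (1995) 16878.
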